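\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\sr}{\sqrt{\rho}}
\newcommand{\iQ}{\int_0^T\!\!\int}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Global Weak Solutions to the Compressible Navier--Stokes Equations with Anisotropic Degenerate Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations on the two- or three-dimensional torus with viscous stress $\rho\,\A(x,t)\na u$, where $\A$ is a fourth-order tensor. We find an algebraic condition on $\A$ under which the system has an entropy of Bresch--Desjardins type. Under this condition we construct global weak solutions for every adiabatic exponent $\ga>1$ and for large data that may contain vacuum. The condition holds for the eddy viscosity of geophysics, with no restriction on the ratio of the horizontal and vertical coefficients. It also holds for a family of symmetric anisotropic stresses whose coefficients and principal axes vary in space and time. For constant coefficients, we show that the condition is necessary for the cancellation behind the entropy estimate.
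\end{abstract}

\section{Introduction and main results}

A barotropic gas with a prescribed kinematic viscosity tensor obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na\rho^\ga=\div(\rho\,\A\na u).
\end{cases}
\end{equation}
Here $x\in\Omega=\R^d/\mathbb Z^d$ with $d=2,3$, $t>0$ and $\ga>1$. The unknowns are the density $\rho\ge0$ and the velocity $u$, and $\A=\A(x,t)$ is a linear map on $d\times d$ matrices. We write $(\na u)_{ij}=\pa_ju_i$, $(\div S)_i=\pa_jS_{ij}$, $M:N=M_{ij}N_{ij}$, $M^s=(M+M^T)/2$ and $\D u=(\na u)^s$. Repeated indices are summed.

The leading example is the eddy viscosity
\begin{equation}\label{eddy}
\div(\rho\,\A\na u)=\nu_h\pa_1(\rho\,\pa_1u)+\nu_h\pa_2(\rho\,\pa_2u)+\nu_v\pa_3(\rho\,\pa_3u).
\end{equation}
In geophysical flows the horizontal coefficient $\nu_h$ exceeds the vertical one $\nu_v$ by several orders of magnitude; see \cite{TZ}.

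For constant isotropic dynamic viscosities, global weak solutions with large data were constructed by Lions \cite{Lions} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}; see \cite{HPZ} for recent progress on the range of $\ga$. This theory rests on the effective viscous flux identity, which becomes nonlocal when the viscosity is anisotropic. Bresch--Jabin \cite{BJ} obtained the first weak solutions in the anisotropic case, assuming that $\ga$ is large and that the viscosity is close to an isotropic one. Bresch--Burtea treated the quasi-stationary Stokes system \cite{BB1}, the stationary system \cite{BB2} and solutions of Hoff's type \cite{BB3}. Kreml--Ne\v casov\'a--Tang \cite{KNT} studied dissipative turbulent solutions, a weaker notion of solution.

When the viscosity vanishes with the density, as in \eqref{ns}, compactness comes instead from the entropy of Bresch--Desjardins \cite{BD03,BDL}, or BD entropy, which bounds $\na\sr$. Mellet--Vasseur \cite{MV} proved stability of weak solutions. Existence is due to Vasseur--Yu \cite{VY} for the stress $\rho\D u$ and to Li--Xin \cite{LX} for a class that includes $\rho\D u$ and $\rho\na u$. Lacroix-Violet--Vasseur \cite{LV} gave a proof based on renormalization of the velocity, and Bresch--Vasseur--Yu \cite{BVY} covered general nonlinear viscosities satisfying the BD relation. In all these works the stress law is isotropic and independent of $(x,t)$. Anisotropic degenerate viscosities do occur in the compressible primitive equations \cite{LT,WDJ}, but there the hydrostatic law fixes the vertical profile of the density, so only the horizontal BD entropy is needed.

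To our knowledge, global weak solutions with large data were not known for the time-dependent compressible Navier--Stokes system with strong anisotropy, in either setting. We solve this problem for \eqref{ns}--\eqref{eddy}, and more generally for tensors satisfying the following two hypotheses.

\begin{itemize}
\item[(H1)] $\A$ is continuous on $\Omega\times[0,\infty)$. For each $T>0$ there is $\nu>0$ such that $\A M:M\ge\nu|M^s|^2$ on $\Omega\times[0,T]$ for all matrices $M$.
\item[(H2)] There are a matrix $B(x,t)$ with $B^s$ positive definite and a symmetric matrix $G(t)$ such that
\begin{equation}\label{key}
\A M:(BH)=M:(HG)\qquad\text{for all $M$ and all symmetric $H$.}
\end{equation}
The functions $G$, $G'$, $B_t$ and $\na^kB$, $0\le k\le4$, are continuous for $t\ge0$.
\end{itemize}
Neither $\A$ nor $B$ has to be symmetric. We prescribe
\begin{equation}\label{ic}
\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=m_0,
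\end{equation}
where
\begin{equation}\label{data}
0\le\rho_0\in L^\ga,\quad \sqrt{\rho_0}\in H^1,\quad m_0=0\ \text{a.e. on }\{\rho_0=0\},\quad \frac{m_0}{\sqrt{\rho_0}}\in L^2 .
\end{equation}
The last quotient is taken to be zero on the vacuum set.

Suppose that $\sr\in H^1$ and that $m\in W^{1,1}$ vanishes a.e. on $\{\rho=0\}$. We then set
\begin{equation}\label{grad}
u=\frac m\rho,\qquad \na u=\frac{\na m-u\otimes\na\rho}{\rho}\qquad\text{on }\{\rho>0\},
\end{equation}
and $u=0$, $\na u=0$ elsewhere. Thus $\rho\na u=\na(\rho u)-2\sr u\otimes\na\sr$, which is the customary meaning of the degenerate viscous term.

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is a global weak solution of \eqref{ns}, \eqref{ic} if, for every $T>0$,
\[
\begin{gathered}
\rho\in C([0,T];L^1)\cap L^\infty(0,T;L^\ga),\qquad \sr u,\ \na\sr\in L^\infty(0,T;L^2),\\
\rho u\in L^2(0,T;W^{1,1}),\qquad \sr\,\na u,\ \na\rho^{\ga/2}\in L^2(0,T;L^2),
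\end{gathered}
\]
and, for all scalar $\psi$ and vector-valued $\phi$ in $C_c^\infty(\Omega\times[0,T))$,
\begin{gather}
\int_\Omega\rho_0\psi(\cdot,0)\,dx+\int_0^T\!\!\int_\Omega(\rho\psi_t+\rho u\cdot\na\psi)\,dxdt=0,\label{w1}\\
\int_\Omega m_0\cdot\phi(\cdot,0)\,dx+\int_0^T\!\!\int_\Omega\big(\rho u\cdot\phi_t+(\rho u\otimes u-\rho\A\na u):\na\phi+\rho^\ga\div\phi\big)\,dxdt=0.\label{w2}
\end{gather}
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{th1}
Let $d=2,3$ and $\ga>1$, and assume {\rm(H1)}, {\rm(H2)} and \eqref{data}. Then \eqref{ns}, \eqref{ic} has a global weak solution. It satisfies, for a.e. $t>0$,
\begin{equation}\label{ei}
\int_\Omega\Big(\frac{\rho|u|^2}2+\frac{\rho^\ga}{\ga-1}\Big)(t)\,dx+\int_0^t\!\!\int_\Omega\rho\,\A\na u:\na u\,dxds\le E_0:=\int_\Omega\Big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\ga}{\ga-1}\Big)dx .
\end{equation}
\end{theorem}

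The hypotheses hold for two large families of stresses.

\begin{theorem}\label{th2}
Hypotheses {\rm(H1)} and {\rm(H2)}, and hence the conclusions of Theorem \ref{th1}, hold in each of the following cases, where all coefficients are smooth.
\begin{itemize}
\item[\rm(a)] $\A\na u=a(x,t)\big(2\mu\D u+(\na u)N(t)\big)$. Here $a>0$, $\mu\ge0$ is a constant, $N(t)$ is symmetric and nonnegative, and $\mu I+N(t)$ is positive definite.
\item[\rm(b)] $S=\A\na u$ is the symmetric solution of
\begin{equation}\label{lyap}
B^TS+SB=2\D u,
\end{equation}
where $B(x,t)$ is any matrix field with $B^s$ positive definite.
\end{itemize}
In particular, they hold for \eqref{eddy} with arbitrary $\nu_h,\nu_v>0$.
\end{theorem}

The BD method multiplies the momentum equation by a field built from $\na\log\rho$ and recognizes the viscous contribution as the time derivative of a functional of $\rho$. For this, the contribution must vanish whenever $\div(\rho u)=0$. The last theorem determines when it does.

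\begin{theorem}\label{th3}
Let $\A$ and $B$ be constant. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\int_\Omega\rho\,\A\na u:\na(B\na\log\rho)\,dx=0$ for all smooth $\rho>0$ and $u$ with $\div(\rho u)=0$.
\item[\rm(ii)] The identity \eqref{key} holds with some symmetric matrix $G$.
\end{itemize}
Moreover, if a constant tensor satisfies {\rm(H1)} and {\rm(H2)}, and $\A M$ is symmetric and depends only on $M^s$, then $\A$ has the form \eqref{lyap}.
\end{theorem}

\begin{remark}\rm
Theorem \ref{th2} needs neither small anisotropy nor large $\ga$, the two restrictions in \cite{BJ}. The models differ, however. In \cite{BJ} the dynamic viscosity is independent of $\rho$, and no derivative of $\rho_0$ is required. We make no claim about that model.
\end{remark}

\begin{remark}\rm
With $B={\rm diag}(1/(2\nu_i))$, the law \eqref{lyap} reads, without summation,
\[
S_{ij}=\frac{2\nu_i\nu_j}{\nu_i+\nu_j}(\pa_iu_j+\pa_ju_i),
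\]
where the $\nu_i(x,t)$ are arbitrary smooth positive functions. This stress is symmetric and vanishes on rigid motions. It includes the heterogeneous isotropic law $S=2\nu(x,t)\D u$.

For $d=2$, let $J$ be the rotation by $\pi/2$ and take $B=(\mu I+\mu_oJ)/(2\mu^2+2\mu_o^2)$ with $\mu>0$. Since $J$ anticommutes with trace-free symmetric matrices, \eqref{lyap} gives
\[
S=2\mu\D u+2\mu_oJ\Big(\D u-\frac12\div u\,I\Big)+\frac{\mu_o^2}{\mu}\div u\,I .
\]
So a planar fluid with odd viscosity $\mu_o$ (see \cite{Avron}) has a BD entropy when its second viscosity equals $\mu_o^2/\mu$.
\end{remark}

\begin{remark}\rm
Hypothesis (H2) is a real restriction. For $\A M=2\mu M^s+\lambda({\rm tr}\,M)I$, take $H=\xi\otimes\xi$ and $M=\eta\otimes\eta$ with $\eta\perp\xi$ in \eqref{key}. This gives $\lambda=0$, which is the classical BD relation for a viscosity linear in $\rho$. Theorem \ref{th2} also does not cover \eqref{eddy} when $\nu_v=0$ or when the ratio $\nu_v/\nu_h$ depends on $x$.
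\end{remark}

Let us describe the proof. The classical BD entropy is the kinetic energy of an effective velocity $u+c\na\log\rho$, so one constant $c$ determines both the multiplier and the functional of the density. We choose these two objects independently. The multiplier is $B\na\log\rho$, and the functional is the Fisher information measured with the matrix $G$:
\begin{equation}\label{F}
F(t)=2\int_\Omega G\na\sr\cdot\na\sr\,dx .
\end{equation}
By \eqref{key}, the viscous contribution is $F'$ up to lower order terms. The inertial terms produce $\int\rho B:(\na u)^2dx$, in which the rotational part of $\na u$ has a good sign because $B^s>0$. The variation of $B$ produces a term of size $|u|^2|\na\rho|$, which the energy does not control. It is linear in $\na\rho$, however, and can be integrated by parts.

To construct solutions we add drag, capillarity and a singular pressure, as in \cite{BD06,VY}. We solve the resulting system by a Galerkin method for the density and the momentum, in which the continuity equation holds exactly. The regularizing terms are then removed by renormalizing the velocity, following Lacroix-Violet--Vasseur \cite{LV}, and truncating the density, as in \cite{LV} and Antonelli--Spirito \cite{AS}. Our singular pressure also bounds the density from above. This puts the approximate momentum in $L^2(0,T;H^1)$, so the renormalization needs no commutator estimate.

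Theorem \ref{th1} is proved in Section 2, and Theorems \ref{th2} and \ref{th3} in Section 3.

\section{Proof of Theorem \ref{th1}}

The approximate solutions below exist for all $t\ge0$, and subsequences can be chosen diagonally in $T$. We may therefore fix $T$ and work on $Q=\Omega\times(0,T)$. We write $\int$ for the integral over $\Omega$, omit $dx$ and $dt$, and abbreviate $L^p(0,T;X)$ to $L^pX$. The constant $C$ depends only on $T$, $\ga$, the coefficients and the data. The constant $C_\ve$ may also depend on $\ve$, but not on $\de$.

The matrix $G$ is positive definite. Indeed, for $|\xi|=1$, the choice $H=\xi\otimes\xi$, $M=BH$ in \eqref{key} gives
\[
(B\xi\cdot\xi)(G\xi\cdot\xi)=\A M:M\ge\nu|M^s|^2\ge\nu(B\xi\cdot\xi)^2 .
\]
After decreasing $\nu$, we thus have on $\overline Q$
\begin{equation}\label{pos}
\A M:M\ge\nu|M^s|^2,\qquad B\xi\cdot\xi\ge\nu|\xi|^2,\qquad G\xi\cdot\xi\ge\nu|\xi|^2 .
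\end{equation}

We use the Aubin--Lions lemma in the form of \cite[Corollary 4]{Simon}. Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact. A set bounded in $L^2X$, with time derivatives bounded in $L^1Z$, is relatively compact in $L^2Y$. A set bounded in $L^\infty X$, with time derivatives bounded in $L^2Z$, is relatively compact in $C([0,T];Y)$.

\subsection{A priori estimates}

For $\ve,\de\in(0,1)$ and $0<s<1/\ve$, put
\[
W(s)=s^{-4}+(\ve^{-1}-s)^{-4},\qquad \Pi(s)=\frac{s^\ga}{\ga-1}+\ve W(s).
\]
The approximate system is
\begin{equation}\label{app}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
u_t+u\cdot\na u+\na\big(\Pi'(\rho)-\ve\Delta\rho+\de\Delta^4\rho\big)+\ve|u|^2u=\rho^{-1}\div(\rho\A\na u),
\end{cases}
\end{equation}
and its energy is
\[
E_{\ve,\de}(t)=\int\Big(\frac12\rho|u|^2+\Pi(\rho)+\frac\ve2|\na\rho|^2+\frac\de2|\Delta^2\rho|^2\Big).
\]

Let $a_k$ be the $k$-th Fej\'er mean of $\sqrt{\rho_0}+1/k$, and let $w_k$ be that of $m_0/\sqrt{\rho_0}$. Then $a_k>0$, $a_k\to\sqrt{\rho_0}$ in $H^1\cap L^{2\ga}$, and $w_k\to m_0/\sqrt{\rho_0}$ in $L^2$. Choose $\ve_k\downarrow0$ so that
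\[
a_k^2\le\frac1{2\ve_k},\qquad \ve_k\int\big(|\na a_k^2|^2+a_k^{-8}\big)\to0 .
\]
From now on $\ve$ runs through this sequence. The initial density and momentum for \eqref{app} are the trigonometric polynomials $\rho_{0\ve}=a_k^2$ and $m_{0\ve}=a_kw_k$. As $\ve\to0$,
\begin{equation}\label{init}
(\rho_{0\ve},m_{0\ve})\to(\rho_0,m_0)\ \text{in }L^1,\qquad E_{\ve,0}(0)\to E_0,\qquad \|\sqrt{\rho_{0\ve}}\|_{H^1}\le C .
\end{equation}
We only consider $\de$ so small that $\de\|\Delta^2\rho_{0\ve}\|_{L^2}^2\le1$.

\begin{lemma}\label{l1}
With these data, \eqref{app} has a distributional solution such that
\[
\rho\in L^\infty H^4,\quad\rho_t\in L^2(Q),\quad u\in C_{\rm weak}([0,T];L^2)\cap L^2H^1\cap L^4(Q),
\]
and $\rho$ takes values in a compact subset of $(0,1/\ve)$. For a.e. $t$,
\begin{equation}\label{en}
E_{\ve,\de}(t)+\int_0^t\!\!\int\big(\rho\A\na u:\na u+\ve\rho|u|^4\big)\le E_{\ve,\de}(0)\le C .
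\end{equation}
\end{lemma}

{\it Proof.} Let $X_n$ be the space of real trigonometric polynomials of degree at most $n$, and let $P_n$ be the $L^2$ projection onto it. Take $n$ so large that the data lie in $X_n$. We seek $(\rho,m)(t)\in X_n\times X_n^d$ with $0<\rho<1/\ve$ such that $\rho_t=-\div m$ and $u=m/\rho$ satisfies
\begin{equation}\label{gal}
\int\Big(u_t+u\cdot\na u+\na\big(\Pi'(\rho)-\ve\Delta\rho+\de\Delta^4\rho\big)+\ve|u|^2u\Big)\cdot\zeta+\int\rho\A\na u:\na\frac\zeta\rho=0
\end{equation}
for all $\zeta\in X_n^d$. We have $u_t=m_t/\rho+m\div m/\rho^2$, and the form $\int\zeta\cdot\zeta'/\rho$ is positive definite. So this is a system of ordinary differential equations, continuous in $t$ and locally Lipschitz in $(\rho,m)$.

Since the continuity equation holds pointwise, the choice $\zeta=m$ gives \eqref{en} with equality. The mass is conserved, so $\rho$ is bounded in $H^4\subset C^2$, uniformly in $n$ and $t$. If $\rho$ has Lipschitz constant at most $L$ and attains its minimum $r$ at $x_0$, then
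\[
C_\ve\ge\int\rho^{-4}\ge\int(r+L|x-x_0|)^{-4}.
\]
As $d<4$, this bounds $r$ from below. The same argument applies to $\ve^{-1}-\rho$. Hence the solution, now denoted by $(\rho_n,u_n)$, is global, and $\rho_n$ stays in a compact subset of $(0,1/\ve)$ independent of $n$. By \eqref{pos} and Korn's inequality $\|\na u\|_{L^2}^2\le2\|\D u\|_{L^2}^2$, the velocity $u_n$ is bounded in $L^\infty L^2\cap L^2H^1\cap L^4(Q)$.

Next, $\pa_t\rho_n$ is bounded in $L^2(Q)$, and \eqref{gal} bounds $\pa_tP_nu_n$ in $L^{4/3}H^{-5}$. Moreover, $\|u_n-P_nu_n\|_{L^2}\le Cn^{-1}\|\na u_n\|_{L^2}$. By the Aubin--Lions lemma, a subsequence satisfies
\[
\rho_n\to\rho\ \text{in }C([0,T];C^2),\qquad u_n\to u\ \text{in }L^3(Q),\qquad \na u_n\rightharpoonup\na u\ \text{in }L^2(Q).
\]
The capillary terms in \eqref{gal} are linear in $\rho$. We can therefore pass to the limit in the equations, with test functions that need not vanish at $t=0$. Lower semicontinuity gives \eqref{en}. Finally, $u\in L^\infty L^2$ and $u_t\in L^{4/3}H^{-5}$, so $u$ is weakly continuous in $L^2$. \qed

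The next lemma is the anisotropic entropy estimate.

\begin{lemma}\label{l2}
The solution in Lemma \ref{l1} satisfies
\begin{equation}\label{bd}
\begin{split}
&\sup_{0\le t\le T}\int|\na\sr|^2+\iQ\big(\rho|\na u|^2+|\na\rho^{\ga/2}|^2\big)\\
&\qquad+\iQ\big(\ve W''(\rho)|\na\rho|^2+\ve|\na^2\rho|^2+\de|\na\Delta^2\rho|^2\big)\le C .
\end{split}
\end{equation}
\end{lemma}

{\it Proof.} First, we justify testing $\eqref{app}_2$ with $B\na\rho$. The function $\int P_nu\cdot B\na P_n\rho$ is absolutely continuous in time, with derivative
\[
\langle u_t,P_n(B\na P_n\rho)\rangle+\int P_nu\cdot B_t\na P_n\rho+\int\div(B^TP_nu)\,P_n\div(\rho u).
\]
By $\eqref{app}_2$ we have $u_t+\de\na\Delta^4\rho\in L^{4/3}H^{-2}$. Also $P_n(B\na P_n\rho)\to B\na\rho$ in $L^4H^2$, and $P_nu\to u$ in $L^2H^1$. Thus all terms converge after integration in time, except possibly the one containing $\de$. For that term, Leibniz's rule and $\|\na\rho\|_{H^3}\le C\|\Delta^2\rho\|_{L^2}$ give
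\[
\begin{split}
\langle\na\Delta^4\rho,P_n(B\na P_n\rho)\rangle&=\int\na\Delta^2P_n\rho\cdot\Delta^2(B\na P_n\rho)\\
&\ge\frac\nu2\|\na\Delta^2P_n\rho\|_{L^2}^2-C\|\Delta^2\rho\|_{L^2}^2 .
\end{split}
\]
Let $n\to\infty$, and use \eqref{init} and \eqref{en}. We find that $\rho\in L^2H^5$ and that, for $0<\tau\le T$,
\begin{equation}\label{b1}
\int u\cdot B\na\rho\,(\tau)+\int_0^\tau\Big(I_1+I_2+\frac{\nu\de}2\|\na\Delta^2\rho\|_{L^2}^2\Big)\le C+\int_0^\tau(I_3+I_4).
\end{equation}
Here, with $\ell=\log\rho$,
\begin{align*}
I_1&=\int\rho\A\na u:\na(B\na\ell),\\
I_2&=\int\Pi''(\rho)B\na\rho\cdot\na\rho+\ve\int\na^2\rho:\na(B\na\rho),\\
I_3&=\int\div(B^Tu)\div(\rho u)-\int(u\cdot\na u)\cdot B\na\rho,\\
I_4&=\int u\cdot B_t\na\rho-\ve\int|u|^2u\cdot B\na\rho .
\end{align*}

Next, we treat the viscous term $I_1$. Set
\[
q=\frac{2\div(G\na\sr)}{\sr}=G:\na^2\ell+\frac12G\na\ell\cdot\na\ell .
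\]
Since $G$ is symmetric and independent of $x$, we have $\rho\na q=\div(\rho(\na^2\ell)G)$. Hence
\begin{equation}\label{bohm}
\int q\div(\rho u)=\int\rho\,\na u:\big((\na^2\ell)G\big).
\end{equation}
Because $\sr\in L^\infty H^4$ and $\pa_t\sr=-\div(\rho u)/(2\sr)\in L^2(Q)$, the function $F$ in \eqref{F} is absolutely continuous, and
\[
F'=2\int G'\na\sr\cdot\na\sr+\int q\div(\rho u).
\]
Now $\pa_j(B\na\ell)_i=(B\na^2\ell)_{ij}+\pa_jB_{ik}\pa_k\ell$. Applying \eqref{key} with $M=\na u$ and $H=\na^2\ell$, we obtain
\begin{equation}\label{b2}
I_1\ge F'-CF-C\int|\na u||\na\rho|\ge F'-CF-\frac\nu8\int\rho|\na u|^2 .
\end{equation}

For the inertial term, put $z=B^Tu$, so that $z_k=B_{ik}u_i$. Periodic $H^1$ fields satisfy $\int\div z\div w=\int\pa_jz_k\,\pa_kw_j$. With $w=\rho u$ this gives
\begin{align*}
I_3&=\int\rho\,\pa_jz_k\,\pa_ku_j+\int\big(u_j\pa_jz_k-B_{ik}u_j\pa_ju_i\big)\pa_k\rho\\
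&=\int\rho\,B:(\na u)^2+\int\rho\,u_i\,\pa_jB_{ik}\,\pa_ku_j+\int u_iu_j\,\pa_jB_{ik}\,\pa_k\rho\\
&=\int\rho\,B:(\na u)^2-\int\rho\,u_j\,\pa_k(u_i\,\pa_jB_{ik}).
\end{align*}
Write $\na u=\D u+\omega$, with $\omega$ antisymmetric. Applying \eqref{pos} to the columns of $\omega$ yields $B:\omega^2=-B:(\omega\omega^T)\le-\nu|\omega|^2$. Consequently,
\[
B:(\na u)^2\le C|\D u|^2-\frac\nu2|\na u|^2,
\]
and therefore
\begin{equation}\label{b3}
I_3\le-\frac{3\nu}8\int\rho|\na u|^2+C\int\rho\big(|\D u|^2+|u|^2\big).
\end{equation}

For the remaining terms, \eqref{pos} gives
\begin{equation}\label{b4}
I_2\ge\nu\int\big(\ga\rho^{\ga-2}+\ve W''(\rho)\big)|\na\rho|^2+\frac{\nu\ve}2\int|\na^2\rho|^2-C\ve\int|\na\rho|^2 ,
\end{equation}
and an integration by parts gives
\begin{equation}\label{b5}
\begin{split}
I_4&=\int u\cdot B_t\na\rho+\ve\int\rho\div(|u|^2B^Tu)\\
&\le\frac\nu8\int\rho|\na u|^2+CF+C\int\rho\big(|u|^2+\ve|u|^4\big).
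\end{split}
\end{equation}

Finally, $|\int u\cdot B\na\rho|\le F/2+C\int\rho|u|^2$. We insert this bound and \eqref{b2}--\eqref{b5} in \eqref{b1}, and use \eqref{init} and \eqref{en}. If $\mathcal I(\tau)$ denotes the sum of the double integrals in \eqref{bd} taken over $(0,\tau)$, the result is
\[
F(\tau)+\mathcal I(\tau)\le C+C\int_0^\tau F .
\]
Gronwall's inequality yields \eqref{bd}. \qed

We also need bounds for the momentum $m=\rho u$ at fixed $\ve$. Define
\begin{equation}\label{Kf}
K=\rho\A\na u+\ve\rho\Delta\rho\,I,\qquad
f=-\na\rho^\ga-\ve\big(\rho W''(\rho)\na\rho+\Delta\rho\na\rho+\rho|u|^2u\big).
\end{equation}

\begin{lemma}\label{l3}
We have
\begin{equation}\label{eb}
\|u\otimes\na\rho\|_{L^2(Q)}+\|m\|_{L^2H^1}+\|W''(\rho)\na\rho\|_{L^{20/19}(Q)}\le C_\ve ,
\end{equation}
and
\begin{equation}\label{cons}
m_t+\div(\rho u\otimes u)=\div K+f-r_\de,\qquad \|r_\de\|_{L^1H^{-4}}\le C_\ve\de^{1/8}.
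\end{equation}
\end{lemma}

{\it Proof.} Since $\sr\,|\log\rho|\le C_\ve$,
\[
\int\frac{|\na\rho|^4}\rho=-\int\log\rho\,\div(|\na\rho|^2\na\rho)\le C_\ve\Big(\int\frac{|\na\rho|^4}\rho\Big)^{1/2}\|\na^2\rho\|_{L^2}.
\]
By \eqref{en} and \eqref{bd}, both $\rho^{-1/4}\na\rho$ and $\rho^{1/4}u$ are then bounded in $L^4(Q)$. This bounds $u\otimes\na\rho$ in $L^2(Q)$. As $\rho<1/\ve$, it also bounds $\na m=\rho\na u+u\otimes\na\rho$.

Next, \eqref{en} and \eqref{bd} bound $y_1=\rho^{-2}$ and $y_2=(\ve^{-1}-\rho)^{-2}$ in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$. Hence $W''(\rho)=20(y_1^3+y_2^3)$ is bounded in $L^{10/9}(Q)$. Since $W''(\rho)^{1/2}\na\rho$ is bounded in $L^2(Q)$, H\"older's inequality completes the proof of \eqref{eb}.

Finally, $\rho\in L^2H^5$ implies $u_t\in L^{4/3}H^{-4}$. We test $\eqref{app}_2$ with $P_n(\rho\phi)$, where $\phi$ is smooth, and let $n\to\infty$. Together with $\eqref{app}_1$, this gives the equation in \eqref{cons}, with
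\[
\langle r_\de,\phi\rangle=\de\int\na\Delta^2\rho\cdot\Delta^2(\rho\phi).
\]
The space $H^4$ is an algebra, and $\|\rho\|_{L^2H^5}\le C_\ve\de^{-1/2}$. By interpolation,
\[
\|r_\de\|_{L^1H^{-4}}\le C\de\|\rho\|_{L^2H^5}\|\rho\|_{L^2H^4}\le C\de\|\rho\|_{L^2H^5}^{7/4}\|\rho\|_{L^2H^1}^{1/4}\le C_\ve\de^{1/8}.
\]
\qed

\subsection{Compactness results}

We first let $\de\to0$ with $\ve$ fixed. For limit objects, $u$ and $\na u$ are defined by \eqref{grad}.

\begin{lemma}\label{l4}
There is a pair $(\rho,u)$ with $0<\rho<1/\ve$ a.e., $\rho\in L^2H^2$ and $m=\rho u\in L^2H^1$ that solves
\begin{equation}\label{eps}
\rho_t+\div m=0,\qquad m_t+\div(\rho u\otimes u)=\div K+f
\end{equation}
in distributions, with data $(\rho_{0\ve},m_{0\ve})$. Here $K\in L^2(Q)$ and $f\in L^1(Q)$ are given by \eqref{Kf}. The estimates \eqref{en} and \eqref{bd} hold with $\de=0$.
\end{lemma}

{\it Proof.} Denote the solutions of Lemma \ref{l1} by $(\rho_\de,u_\de)$. By Lemmas \ref{l1}--\ref{l3}, $\rho_\de$ is bounded in $L^\infty H^1\cap L^2H^2$ and $\pa_t\rho_\de$ in $L^2(Q)$. Likewise, $m_\de$ is bounded in $L^2H^1$ and $\pa_tm_\de$ in $L^1H^{-4}$. Along a subsequence, therefore,
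\[
(\rho_\de,\na\rho_\de,m_\de)\to(\rho,\na\rho,m)\quad\text{in $L^2(Q)$ and a.e.},
\]
while $\na^2\rho_\de$ and $\na m_\de$ converge weakly in $L^2(Q)$. Fatou's lemma applied to $W(\rho_\de)$ gives $0<\rho<1/\ve$ a.e. In particular, $u_\de\to u$ a.e.

The quantities
\[
\rho_\de u_\de\otimes u_\de,\quad \rho_\de|u_\de|^2u_\de,\quad \na\rho_\de^\ga,\quad \rho_\de W''(\rho_\de)\na\rho_\de,\quad u_\de\otimes\na\rho_\de
\]
converge a.e. and are bounded in $L^{20/19}(Q)$, so they converge in $L^1(Q)$. Hence $\rho_\de\na u_\de=\na m_\de-u_\de\otimes\na\rho_\de$ converges weakly to $\rho\na u$. Since $\sqrt{\rho_\de}$ converges strongly and $\rho>0$ a.e., the weak $L^2$ limit of $\sqrt{\rho_\de}\na u_\de$ is $\sr\,\na u$. Each capillary term in \eqref{Kf} is the product of a weakly and a strongly convergent sequence in $L^2(Q)$. Thus we can pass to the limit in $\eqref{app}_1$ and \eqref{cons}, including the initial conditions. The estimates follow from Fatou's lemma and weak lower semicontinuity. \qed

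We now truncate the momentum equation. For $\theta\in C_c^\infty(0,\infty)$ and $\beta\in C_c^\infty(\R^d)$, set
\[
\Gamma(\rho,m)=\rho\,\theta(\rho)\beta(m/\rho).
\]
Extended by zero to $\rho\le0$, this function belongs to $C_c^\infty(\R^{1+d})$. We denote the gradient and Hessian of $\beta$ by $\beta'$ and $\beta''$. Below, $\theta$ and its derivative are evaluated at $\rho$, and $\beta$ and its derivatives at $u$.

\begin{lemma}\label{l5}
For every scalar $\varphi\in C_c^\infty(\Omega\times[0,T))$, the solution in Lemma \ref{l4} satisfies
\begin{equation}\label{ren}
\begin{split}
&\int\Gamma(\rho_{0\ve},m_{0\ve})\varphi(\cdot,0)+\iQ\rho\theta\beta\,(\varphi_t+u\cdot\na\varphi)\\
&\quad-\iQ\theta\big(\rho\A\na u:(\beta'\otimes\na\varphi)+\varphi\beta'\cdot\na\rho^\ga\big)=\iQ R_\ve\varphi+\int_0^T\langle Z_\ve,\varphi\rangle,
\end{split}
\end{equation}
where
\begin{equation}\label{R}
R_\ve=\rho^2\theta'\beta\div u+\rho\A\na u:\big(\theta'\beta'\otimes\na\rho+\theta\beta''\na u\big).
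\end{equation}
If $\ve^{-1}\ge1+\max{\rm supp}\,\theta$, then $\|Z_\ve\|_{L^1H^{-2}}\le C(\theta,\beta)\sqrt\ve$.
\end{lemma}

{\it Proof.} First, we claim that
\begin{equation}\label{conv}
\div(\rho u\otimes u)=u\div m+\rho\,u\cdot\na u\in L^1(Q).
\end{equation}
For $\eta>0$, the gradient of $m\otimes m/(\rho+\eta)$ is given by the product rule. It is dominated by a multiple of
\[
|u||\na m|+|u|^2|\na\rho|\le\rho|u||\na u|+4\sr\,|u|^2|\na\sr|,
\]
which is integrable by \eqref{en} and \eqref{bd}. Letting $\eta\to0$ proves \eqref{conv}.

Next, mollify \eqref{eps} in $x$ and apply the chain rule to $\Gamma$ evaluated at the mollified pair. As the mollification is removed, $(\rho,m)$ converges in $L^2H^1$, $K$ and $\div m$ converge in $L^2(Q)$, and $f-\div(\rho u\otimes u)$ converges in $L^1(Q)$. The first and second derivatives of $\Gamma$ are bounded and continuous. In the limit we obtain
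\[
\begin{split}
&\int\Gamma(\rho_{0\ve},m_{0\ve})\varphi(\cdot,0)+\iQ\Gamma\varphi_t\\
&\quad=\iQ\varphi\big(\Gamma_\rho\div m+\Gamma_m\cdot\div(\rho u\otimes u)-\Gamma_m\cdot f\big)+\iQ K:\na(\varphi\Gamma_m).
\end{split}
\]
Here $\Gamma_m=\theta\beta'$ and $\Gamma_\rho=(\theta+\rho\theta')\beta-\theta\beta'\cdot u$. By \eqref{conv},
\[
\Gamma_\rho\div m+\Gamma_m\cdot\div(\rho u\otimes u)=\div(\rho\theta\beta u)+\rho^2\theta'\beta\div u .
\]
Inserting \eqref{Kf} gives \eqref{ren}, with
\[
\langle Z_\ve,\varphi\rangle=\ve\int\Big(\rho\Delta\rho\div(\theta\beta'\varphi)+\theta\varphi\beta'\cdot\big(\rho W''(\rho)\na\rho+\Delta\rho\na\rho+\rho|u|^2u\big)\Big).
\]

Finally, where this integrand is nonzero, $\rho$, $\rho^{-1}$, $u$ and $W''(\rho)$ are bounded in terms of $\theta$ and $\beta$. Since $H^2\subset L^\infty$,
\[
\|Z_\ve\|_{H^{-2}}\le C(\theta,\beta)\,\ve\big(1+\|\Delta\rho\|_{L^2}\big)\big(1+\|\sr\,\na u\|_{L^2}+\|\na\sr\|_{L^2}\big).
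\]
The bound on $Z_\ve$ now follows from \eqref{bd}. \qed

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For an index $i\in\{1,\dots,d\}$ and $j\ge1$, let
\[
\theta_j(s)=\chi\Big(\frac{\log s}j\Big),\qquad \beta_j(v)=v_i\,\chi\Big(\frac{|v|}j\Big).
\]
Then $\theta_j\to1$ on $(0,\infty)$, $\beta_j(v)\to v_i$ and $\beta_j'\to e_i$ pointwise, and
\begin{equation}\label{cut}
|s\theta_j'(s)|\le\frac Cj,\qquad|\beta_j(v)|\le|v|,\qquad|\beta_j'|\le C,\qquad|\beta_j''|\le\frac Cj .
\end{equation}
From here on, $(\rho_\ve,u_\ve)$ denotes the solution in Lemma \ref{l4}.

\begin{lemma}\label{l6}
There is a pair $(\rho,u)$ with the regularity listed in Definition \ref{def} such that, along a subsequence $\ve\to0$,
\begin{gather}
\rho_\ve\to\rho\ \text{in $C([0,T];L^2)$ and a.e.},\label{c1}\\
u_\ve\to u\ \text{a.e. on }\{\rho>0\},\qquad \rho_\ve u_\ve\to\rho u\ \text{in }L^1(Q),\label{c2}\\
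\big(\na\sqrt{\rho_\ve},\ \na\rho_\ve^{\ga/2},\ \sqrt{\rho_\ve}\na u_\ve\big)\rightharpoonup\big(\na\sr,\ \na\rho^{\ga/2},\ \Lambda\big)\ \text{in }L^2(Q),\label{c3}
\end{gather}
where $\Lambda=\sr\,\na u$ on $\{\rho>0\}$.
\end{lemma}

{\it Proof.} By \eqref{bd} and conservation of mass, $\sqrt{\rho_\ve}$ is bounded in $L^\infty H^1\subset L^\infty L^6$. Hence $\na\rho_\ve$ and $\rho_\ve u_\ve$ are bounded in $L^\infty L^{3/2}$. The continuity equation and the Aubin--Lions lemma give \eqref{c1}. Then \eqref{bd} gives \eqref{c3} for some $\Lambda\in L^2(Q)$.

Next, fix $\theta$ and $\beta$. By \eqref{bd}, $\Gamma(\rho_\ve,m_\ve)$ is bounded in $L^2H^1$, and by Lemma \ref{l5} its time derivative is bounded in $L^1H^{-2}$. A subsequence therefore converges a.e. We apply this diagonally to all $\theta_j$ and to a countable family of functions $\beta$ that is dense in $C_0(\R^d)$. At almost every point of $\{\rho>0\}$, the sequence $\beta(u_\ve)$ then converges for every $\beta\in C_0(\R^d)$. So $u_\ve$ converges there in $\R^d\cup\{\infty\}$. The limit is finite a.e., by Fatou's lemma and the bound on $\rho_\ve|u_\ve|^2$. Call it $u$, and put $u=0$ on $\{\rho=0\}$. Fatou's lemma also gives $\sr u\in L^\infty L^2$ and $\rho\in L^\infty L^\ga$. The momenta $\rho_\ve u_\ve$ are bounded in $L^{3/2}(Q)$, and
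\[
\iint_{\{\rho=0\}}\rho_\ve|u_\ve|\le C\Big(\iint_{\{\rho=0\}}\rho_\ve\Big)^{1/2}\to0 .
\]
This proves \eqref{c2}. In addition, for every continuous $g$ with compact support in $(0,\infty)\times\R^d$,
\begin{equation}\label{g}
g(\rho_\ve,u_\ve)\to g(\rho,u)\quad\text{boundedly and a.e. in $Q$, hence in }L^2(Q).
\end{equation}

Finally, we identify $\Lambda$. By \eqref{c3} and \eqref{g}, we can pass to the limit in the chain rule for $\rho_\ve\theta_j(\rho_\ve)\beta_j(u_\ve)$. This gives, with no sum over $j$,
\[
\na(\rho\theta_j\beta_j)=2(\theta_j+\rho\theta_j')\sr\,\beta_j\na\sr+\theta_j\sr\,\Lambda^T\beta_j' .
\]
Let $j\to\infty$. By \eqref{cut} and dominated convergence,
\[
\na(\rho u)=2\sr u\otimes\na\sr+\sr\,\Lambda\in L^2L^1 .
\]
Comparison with \eqref{grad} shows that $\Lambda=\sr\,\na u$ on $\{\rho>0\}$. \qed

\subsection{Proof of Theorem \ref{th1}: conclusion}

The continuity equation \eqref{w1} follows from \eqref{eps}, \eqref{init}, \eqref{c1} and \eqref{c2}.

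For the momentum equation, take $\theta=\theta_j$ and $\beta=\beta_j$ in \eqref{ren}, and write $\Gamma_j$ for the corresponding $\Gamma$. By \eqref{R}, \eqref{cut}, \eqref{en} and \eqref{bd},
\[
\|R_\ve\|_{L^1(Q)}\le\frac Cj\iQ\big(\rho_\ve|u_\ve|^2+\rho_\ve|\na u_\ve|^2+|\na\sqrt{\rho_\ve}|^2\big)\le\frac Cj ,
\]
with $C$ independent of $j$ and $\ve$. Let $\ve\to0$ with $j$ fixed. Then $Z_\ve\to0$, and the initial term converges because $\Gamma_j$ is Lipschitz. Recall that $\na\rho_\ve^\ga=2\rho_\ve^{\ga/2}\na\rho_\ve^{\ga/2}$. Up to fixed bounded factors, every other term on the left of \eqref{ren} is thus a sequence of the form \eqref{g}, or the product of such a sequence with one in \eqref{c3}. Therefore
\[
\begin{split}
\Big|&\int\Gamma_j(\rho_0,m_0)\varphi(\cdot,0)+\iQ\rho\theta_j\beta_j(\varphi_t+u\cdot\na\varphi)\\
&\quad-\iQ\theta_j\big(\rho\A\na u:(\beta_j'\otimes\na\varphi)+\varphi\beta_j'\cdot\na\rho^\ga\big)\Big|\le\frac Cj\|\varphi\|_{L^\infty(Q)} .
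\end{split}
\]
The functions $m_0$, $\rho u$, $\rho|u|^2$, $\rho\na u$ and $\na\rho^\ga$ are integrable and vanish a.e. on the vacuum set. By \eqref{cut} and dominated convergence, letting $j\to\infty$ gives \eqref{w2} for $\phi=\varphi e_i$. As $i$ is arbitrary, $(\rho,u)$ is a weak solution.

It remains to pass to the limit in \eqref{en} with $\de=0$. We discard the nonnegative terms containing the factor $\ve$ on the left, and apply Fatou's lemma to the energy at a.e. time. The quadratic form $M\mapsto\A M:M$ is nonnegative, hence convex. By \eqref{c3},
\[
\int_0^t\!\!\int\rho\A\na u:\na u\le\int_0^t\!\!\int\A\Lambda:\Lambda\le\liminf_{\ve\to0}\int_0^t\!\!\int\rho_\ve\A\na u_\ve:\na u_\ve .
\]
Together with \eqref{init}, this gives \eqref{ei} and proves Theorem \ref{th1}. \qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}

{\it Proof of Theorem \ref{th2}.} In case (a),
\[
\A M:M=a\big(2\mu|M^s|^2+|MN^{1/2}|^2\big).
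\]
Either $\mu>0$ or $N$ is positive definite, so (H1) holds. For symmetric $H$,
\[
\A M:(a^{-1}H)=M:\big(H(2\mu I+N)\big).
\]
Thus (H2) holds with $B=a^{-1}I$ and $G=2\mu I+N$. The law \eqref{eddy} corresponds to $a=1$, $\mu=0$ and $N={\rm diag}(\nu_h,\nu_h,\nu_v)$.

In case (b), consider the linear map $S\mapsto(B^TS)^s$ on symmetric matrices. On $\Omega\times[0,T]$ it satisfies $(B^TS)^s:S\ge c|S|^2$ with some $c>0$. It is therefore invertible, so $\A$ is well defined and continuous. For $S=\A M$ we have $M^s=(B^TS)^s$, whence
\[
\A M:M=S:(B^TS)^s\ge c|S|^2\ge c'|M^s|^2
\]
with $c'>0$. This is (H1). For symmetric $H$,
\[
S:(BH)=(B^TS)^s:H=M:H,
\]
which is (H2) with $G=I$. \qed

{\it Proof of Theorem \ref{th3}.} If (ii) holds, \eqref{bohm} shows that the integral in (i) equals $\int q\div(\rho u)$. This proves (i).

Conversely, assume (i). Define a linear map $\mathbb L$ from symmetric matrices to matrices by $M:\mathbb LH=\A M:(BH)$. Write $(\mathbb LH)_{kl}=L_{klmn}H_{mn}$, with $L_{klmn}=L_{klnm}$. For $\rho=e^\ell$, the integral in (i) equals $-\int\rho u\cdot V$, where
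\[
V_k=L_{klmn}\big(\pa_l\pa_m\pa_n\ell+\pa_l\ell\,\pa_m\pa_n\ell\big).
\]
Since $\rho u$ is an arbitrary smooth divergence-free field, $\na V$ is symmetric for every smooth periodic $\ell$. Replace $\ell$ by $s\ell$ and take the coefficient of $s^2$. It follows that
\begin{equation}\label{sym}
L_{klmn}\big(\pa_j\pa_l\ell\,\pa_m\pa_n\ell+\pa_l\ell\,\pa_j\pa_m\pa_n\ell\big)\quad\text{is symmetric in }(j,k).
\end{equation}
The derivatives of $\ell$ up to order three can be prescribed freely at one point.

First, take $\na\ell=p$, $\na^2\ell=0$ and $\na^3\ell=\xi\otimes\xi\otimes\xi$ with $\xi\ne0$. Then \eqref{sym} says that $\mathbb L(\xi\otimes\xi)p$ is parallel to $\xi$ for every $p$. Hence $\mathbb L(\xi\otimes\xi)=\xi\otimes g(\xi)$ for some vector $g(\xi)$. Each entry $\xi_1g_l(\xi)$ of the first row is a quadratic form in $\xi$ that vanishes on $\{\xi_1=0\}$. It is therefore $\xi_1$ times a linear form. Thus there is a matrix $G$ with $\mathbb L(\xi\otimes\xi)=(\xi\otimes\xi)G$ for $\xi_1\ne0$. By continuity and linearity, $\mathbb LH=HG$ for all symmetric $H$.

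Next, take $\na\ell=0$ and $\na^2\ell=I$ in \eqref{sym}. This shows that $\mathbb LI=G$ is symmetric, and (ii) follows.

Finally, let $\A$ be as in the last assertion, and freeze the matrices $B$ and $G$ of (H2) at one point. Taking $M$ antisymmetric in \eqref{key}, we see that $HG$ is symmetric for every symmetric $H$. So $G$ commutes with all symmetric matrices, and $G=\kappa I$. By \eqref{pos}, $\kappa>0$, and after dividing $B$ by $\kappa$ we may assume that $G=I$. For the symmetric matrix $S=\A M$, the identity \eqref{key} now reads $(B^TS)^s:H=M^s:H$ for all symmetric $H$. This is \eqref{lyap}. \qed

\end{document}
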